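\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\begin{center}{\bf\Large A short proof of the boundary weak Harnack inequality for elliptic PDE in divergence form}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\bigskip

{\small\noindent{\bf Abstract}. We give a short proof of the boundary weak Harnack and Harnack inequalities of Rend\'on, Sirakov and Soares, for divergence form operators whose leading coefficients have Dini mean oscillation. No growth lemma or Krylov--Safonov cube decomposition is needed. The integral of $u/d$ is estimated by a geometric series, and the lower and upper bounds on $u/d$ both come from one quadratic polynomial. A small addition to the argument shows that the weak Harnack inequality holds with every exponent less than one, which is optimal.}

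\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and $d(x)=\mathrm{dist}(x,\partial\Omega)$. This note concerns the quotient $u/d$, where $u\in H^1_{\rm loc}$ is a nonnegative weak supersolution of
\begin{equation}\label{eq}
\Lo u:=-\dv(A(x)Du+\beta(x)u)+b(x)\cdot Du+c(x)u=f+\dv(g).
\end{equation}
The matrix $A$ need not be symmetric. With $\Omega_{d_0}=\{x\in\Omega:d(x)<d_0\}$ for some $d_0>0$, the hypotheses are the following.
\begin{itemize}
\item[(H1)] $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A\xi|\le\Lambda|\xi|$ for all $\xi\in\R^n$, where $0<\lambda\le\Lambda$.
\item[(H2)] $\beta,b,g\in L^q_{\rm loc}(\Omega)$ and $c,f\in L^p_{\rm loc}(\Omega)$, where $q>n$ and $n/2<p\le q$.
\item[(H3)] $\partial\Omega$ is $C^{1,Dini}$; $A,\beta,g$ have Dini mean oscillation in $\Omega_{d_0}$; and $b,c,f\in L^q(\Omega_{d_0})$.
\end{itemize}
Here $h$ is said to have Dini mean oscillation in $E$ if $\M_h(E)<\infty$, where
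$$
\M_h(E)=\int_0^1\varrho_h(s)\,\frac{ds}{s},\qquad
\varrho_h(s)=\sup_{x\in E}\fint_{E\cap B_s(x)}\Big|h-\fint_{E\cap B_s(x)}h\Big|.
$$
We write $\|h\|_{*,E}=\|h\|_{L^\infty(E)}+\M_h(E)$. Infima and suprema of Sobolev functions are essential ones.

The weak Harnack inequality of De Giorgi and Moser bounds an integral of $u$ by the infimum of $u$, on sets which stay away from $\partial\Omega$. Rend\'on, Sirakov and Soares \cite[Theorem 1.1]{RSS} proved that $u/d$ obeys such a bound up to the boundary. For balls centered at $x_0\in\partial\Omega$ and $R\le d_0/2$, put $B_R^+=B_R\cap\Omega$, $B_R^0=B_R\cap\partial\Omega$, and
$$
k=\|f\|_{L^q(B_{2R}^+)}+\|g\|_{*,B_{2R}^+}.
$$
As in \cite{RSS}, the local statements are written for a half-ball $B_{2R}^+$. Our proof applies whenever this set is connected, with $C$ depending also on its geometry.

\begin{thm}\label{main} Assume (H1)--(H3). There is $\eps=\eps(n,\lambda,\Lambda,q)>0$ for which the following statements hold.

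1) If $u\ge0$ and $\Lo u\ge f+\dv(g)$ in $B_{2R}^+$, then
\begin{equation}\label{whi}
\left(\int_{B_R^+}\Big(\frac ud\Big)^\eps\right)^{1/\eps}\le C\Big(\inf_{B_R^+}\frac ud+k\Big).
\end{equation}
Here $C$ depends on $n,\lambda,\Lambda,q,R,\varrho_A$ and on upper bounds for $\|\beta\|_*$, $\|b\|_{L^q}$, $\|c\|_{L^q}$ in $B_{2R}^+$.

2) Let $\Lo^{(i)},f^{(i)},g^{(i)}$, $i=1,2$, satisfy (H1)--(H3). If $u\ge0$,
$$
\Lo^{(1)}u\le f^{(1)}+\dv(g^{(1)}),\quad \Lo^{(2)}u\ge f^{(2)}+\dv(g^{(2)})\quad\mbox{in }B_{2R}^+,
$$
and $u=0$ on $B_{2R}^0$, then, with $C$ depending on the same quantities for both operators,
\begin{equation}\label{hi}
\sup_{B_R^+}\frac ud\le C\Big(\inf_{B_R^+}\frac ud+k^{(1)}+k^{(2)}\Big).
\end{equation}

3) Both statements hold with $\Omega,\partial\Omega$ in place of all $B^+,B^0$, and with
$$
k=\|f\|_{L^p(\Omega)}+\|g\|_{L^q(\Omega)}+\|f\|_{L^q(\Omega_{d_0})}+\|g\|_{*,\Omega_{d_0}}.
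$$
Then $C$ depends on $n,\lambda,\Lambda,p,q,\Omega,d_0,\varrho_A$ and on the norms of $\beta,b,c$ corresponding to (H2) and (H3).
\end{thm}

For $k=0$, inequality \eqref{whi} contains the Hopf--Oleinik lemma, whose history is told in \cite{AN}. The inequality was first obtained for non-divergence form operators, by Sirakov \cite{S1}. The proof in \cite{RSS} establishes a boundary growth lemma by means of barriers in small annuli. It then runs the Krylov--Safonov type cube decomposition of \cite{S1} on the level sets of $u/d$. Part 2) requires a separate Lipschitz estimate, also adapted from \cite{S1}. We know of no other proof. In particular, the recent version with explicit constants in \cite[Theorem 2.2]{SS} is deduced from \cite{RSS}.

We avoid the study of level sets by passing through a fixed interior set $E$. For $k=0$ the proof of \eqref{whi} reads
\begin{equation}\label{plan}
\|u/d\|_{L^\eps(B_R^+)}\ \le\ C\int_E u\ \le\ C'\inf_E u\ \le\ C''\inf_{B_R^+}\frac ud .
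\end{equation}
The middle step is the interior weak Harnack inequality. The first step follows from that inequality as well. Indeed, the mean of $u$ over the layer $\{d\sim2^{-j}\}$ grows at most geometrically in $j$, while the measure of the layer decays geometrically, and the decay wins when $\eps$ is small. The last step is a comparison with a quadratic polynomial. The same polynomial, with the opposite sign, gives the Lipschitz bound needed for \eqref{hi}.

The method also determines the admissible exponents. For operators which can be written in both divergence and non-divergence form these were found in \cite{S2}. For more general operators the question is stated as open in \cite{RSS}, and the exponent is left unspecified in \cite{SS}.

\begin{thm}\label{opt} Inequality \eqref{whi} and its global version hold for every $\eps\in(0,1)$, with $C$ depending also on $\eps$.
\end{thm}

The example $\Lo=-\Delta$, $u\equiv1$ excludes $\eps=1$. The proof of Theorem \ref{main} does not use Theorem \ref{opt}.

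Section 2 discusses the tools we use and the origin of the ideas. The proofs are in Section 3.

\section{Further comments}

The proof of Theorem \ref{main} rests on three known estimates, all of which are also used in \cite{RSS}: the interior weak Harnack inequality, the local maximum principle, and the $C^1$ estimate of Dong, Escauriaza and Kim \cite{DEK}. The last one is invoked once, in a fixed smooth domain, for an operator without lower-order terms. No result of \cite{RSS} or \cite{S1}, and no form of the Hopf--Oleinik lemma, is assumed in that proof.

The global integrability of a small power of a positive supersolution is a classical phenomenon; see \cite{Ar}, \cite{L}, \cite{Ai}, and \cite{S2} for its relation to the Hopf--Oleinik lemma. It is equally well known that Harnack chains give bounds by negative powers of $d$. Such bounds appear in the short proof of the boundary Harnack principle in \cite{DS}, and chains are combined with the measure of boundary layers in \cite{H}. Lemma \ref{int} is an instance of this reasoning. Our point is that this crude bound can replace the whole measure-theoretic part of the proof of \eqref{whi}.

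Freezing the coefficients in order to prove a boundary point lemma goes back to Finn and Gilbarg \cite{FG}. The idea of controlling the resulting error through \cite{DEK} is taken from \cite{RSS}. Quadratic barriers are standard for non-divergence form equations, as in the proof of \cite[Theorem 9.31]{GT}. Lemma \ref{comp} makes them available for \eqref{eq}, with one contraction argument providing both the existence of the corrected barrier and the error estimate.

The condition $u=0$ on $B_{2R}^0$ has its usual weak meaning: $\zeta u\in H^1_0(\Omega)$ for all $\zeta\in C_c^\infty(B_{2R})$. A nonnegative subsolution which vanishes continuously on $B_{2R}^0$ has this property, as one sees by testing with $\zeta^2(u-s)^+$ and letting $s\downarrow0$. In part 1) nothing is required of $u$ at the boundary.

\section{Proofs}

\subsection{Preliminaries}

We first state the two De Giorgi--Moser estimates. They need only (H1) and finite Lebesgue norms as in (H2). Their constants depend on $n,\lambda,\Lambda,p,q$, on these norms of $\beta,b,c$, and on the sets and exponents involved. For unbounded lower-order coefficients see \cite{T} and the end of Section 8.10 in \cite{GT}. Let $\ell=\|f\|_{L^p}+\|g\|_{L^q}$, the norms being taken where the differential inequality holds.

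If $u\ge0$ is a supersolution of \eqref{eq} in a bounded connected open set $O$, and $E\Subset O$ is open and nonempty, then
\begin{equation}\label{W}
\int_E u\le C\big(\inf_E u+\ell\big),
\end{equation}
where $C$ depends on $E$ only through a lower bound for $\mathrm{dist}(E,\partial O)$. This is \cite[Theorem 8.18]{GT}, applied along finite chains of balls.

If $u\ge0$ is a subsolution of \eqref{eq} in $B_{2R}^+$ which vanishes on $B_{2R}^0$, then by \cite[Theorem 8.25]{GT}\footnote{That theorem is stated for $s>1$. We recall the usual passage from $s=2$ to $s<2$. Extend $u$ by zero outside $\Omega$, and let $v=u+\ell$, $e(x)=\mathrm{dist}(x,\partial B_{\rho'})$, $S=\sup_{B_{\rho'}}e^{n/s}v<\infty$. For $y\in B_{\rho'}$ and $r=e(y)/4$, the case $s=2$ gives $\sup_{B_r(y)}v^2\le Cr^{-n}\int_{B_{2r}(y)}v^2\le Cr^{-2n/s}S^{2-s}\int_{B_{\rho'}}v^s$. Hence $S^s\le C\int_{B_{\rho'}}v^s$.}
\begin{equation}\label{LM}
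\sup_{B_\rho^+}u\le C\big(\|u\|_{L^s(B_{\rho'}^+)}+\ell\big),\qquad 0<\rho<\rho'<2R,\quad s>0.
\end{equation}

Write $x=(x',x_n)$ and $Q_r=(-r,r)^{n-1}\times(0,r)$. We fix a smooth convex domain $G$ with $Q_2\subset G\subset Q_3$. A constant is called \emph{universal} if it depends only on $n,\lambda,\Lambda,q$.

\begin{thm}[Dong--Escauriaza--Kim]\label{dek} There are universal $\delta_0,C>0$ such that, if $A$ satisfies (H1) in $G$ and $\M_A(G)\le\delta_0$, then the solution $w\in H^1_0(G)$ of $-\dv(ADw)=f+\dv(g)$ belongs to $C^1(\overline G)$ and satisfies
$$
\|w\|_{C^1(\overline G)}\le C\big(\|f\|_{L^q(G)}+\|g\|_{*,G}\big),
$$
whenever the right-hand side is finite.
\end{thm}

Indeed, \cite[Theorem 1.3]{DEK} and its proof, together with the energy estimate, bound $\|w\|_{C^1}$ in terms of $n,\lambda,\Lambda,q$, upper bounds for $\|f\|_{L^q}$ and $\|g\|_{L^\infty}$, and a Dini majorant of $\varrho_A$ and $\varrho_g$. If the above form of the estimate failed, by linearity there would be data with $\M_{A_j}\le2^{-j}$, $\|f_j\|_{L^q}+\|g_j\|_*\le2^{-j}$ and $\|w_j\|_{C^1}\to\infty$. This is impossible, since $\sum_j(\varrho_{A_j}+\varrho_{g_j})$ is a common Dini majorant.

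We also use some elementary properties of mean oscillation. Restricting $h$ to a Lipschitz subdomain increases $\varrho_h$ at most by a constant factor. A bi-Lipschitz change of variables replaces $\varrho_h(s)$ by at most $C\varrho_h(Cs)$. If $\varphi$ has modulus of continuity $\omega$, then $\varrho_{h\varphi}\le C(\|\varphi\|_{L^\infty}\varrho_h+\|h\|_{L^\infty}\omega)$, see \cite[Lemma 2.1]{DEK}. Finally, a function with Dini mean oscillation in $Q_5$ is uniformly continuous, and its oscillation is at most $C\M_h(Q_5)$, see \cite[Lemma A.1]{HK}. In particular,
\begin{equation}\label{alg}
\|h\varphi\|_{*,G}\le C\|h\|_{*,G}\|\varphi\|_{C^1(\overline G)},\qquad \|h-h(0)\|_{*,Q_5}\le C\M_h(Q_5).
\end{equation}

\subsection{Proof of Theorem \ref{main}}

In the next three lemmas the equation is posed in $Q_5$, all constants are universal, (H1) holds, and
\begin{equation}\label{small}
\M_A(Q_5)+\|\beta\|_{*,Q_5}+\|b\|_{L^q(Q_5)}+\|c\|_{L^q(Q_5)}\le\delta .
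\end{equation}
Here $\delta\le\delta_1$, for a sufficiently small universal $\delta_1\in(0,1)$. We set
$$
A_0=A(0),\qquad\kappa=\|f\|_{L^q(Q_5)}+\|g\|_{*,Q_5}.
$$

\noindent{\it Scaling.} If $z+rQ_5\subset Q_5$, then $u(z+rx)$ satisfies the same kind of inequality as $u$, with the data $A,r\beta,rb,r^2c,r^2f,rg$ evaluated at $z+rx$. The new value of $\M_A$ is at most $C\int_0^r\varrho_A(s)\,ds/s$. The other terms in \eqref{small}, and $\kappa$, are multiplied by at most $Cr^{1-n/q}$. So $\delta$ and $\kappa$ grow at most by a universal factor, and the left-hand side of \eqref{small} tends to zero as $r\to0$.
\medskip

We begin with the first step in \eqref{plan}. For $j\ge0$ let
$$
S_j=Q_1\cap\{2^{-j-1}<x_n<2^{-j}\},\qquad a_j=\fint_{S_j}u .
$$
Divide the bottom face of $Q_1$ into $2^{j(n-1)}$ equal cubes, and let $Z_j$ be the set of their centers. For $z\in Z_j$ we have $z+2^{-j}Q_5\subset Q_5$, and the boxes $z+2^{-j}S_i$, $z\in Z_j$, tile $S_{i+j}$.

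\begin{lem}\label{int} There is a universal $\eps\in(0,1)$ such that every supersolution $u\ge0$ of \eqref{eq} in $Q_5$ satisfies $\|u/x_n\|_{L^\eps(Q_1)}\le C(a_0+\kappa)$.
\end{lem}

\begin{proof} By \eqref{W} with $E=Q_1\cap\{x_n>1/4\}$ we have $a_1\le C(a_0+\kappa)$. Apply this to $u(z+2^{-j}x)$ and average over $z\in Z_j$. The result is $a_{j+1}\le C(a_j+\kappa)$, so for a universal $H\ge1$
\begin{equation}\label{geom}
a_j+\kappa\le H^j(a_0+\kappa),\qquad j\ge0 .
\end{equation}
By Jensen's inequality, for every $\eps\in(0,1)$,
\begin{equation}\label{sum}
\int_{Q_1}\Big(\frac u{x_n}\Big)^\eps\le\sum_{j\ge0}|S_j|\,(2^{j+1}a_j)^\eps\le C\sum_{j\ge0}2^{-j(1-\eps)}a_j^\eps .
\end{equation}
It remains to choose $\eps$ so that $(2H)^\eps=3/2$.
\end{proof}

The next lemma says that solutions of the frozen equation can serve as barriers, up to an error which is linear in $x_n$. We write $u_t(x)=u(x',x_n+t)$ for $t\in[0,1]$. If $u\in H^1_{\rm loc}(Q_5)$ and $t>0$, then $u_t\in H^1(G)$.

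\begin{lem}\label{comp} Let $u$ be a supersolution of \eqref{eq} in $Q_5$, of any sign, and let $\psi\in C^2(\overline G)$ solve $\dv(A_0D\psi)=0$. If $u_t\in H^1(G)$ and $u_t\ge\psi$ on $\partial G$, then
$$
u_t\ge\psi-C\big(\delta\|\psi\|_{C^2(\overline G)}+\kappa\big)x_n\quad\mbox{a.e. in }G.
$$
\end{lem}

\begin{proof} Translate the data along with $u$, keeping $A_0$ fixed. By \eqref{alg} and \eqref{small}, their norms in $G$ satisfy $\|A-A_0\|_*+\|\beta\|_*+\|b\|_{L^q}+\|c\|_{L^q}\le C\delta$ and $\|f\|_{L^q}+\|g\|_*\le C\kappa$.

Let $X=\{w\in C^1(\overline G):w=0\mbox{ on }\partial G\}$. Given $w\in X$, put $v=\psi+w$, and use Theorem \ref{dek} to define $Tw\in X$ by
$$
-\dv(AD(Tw))=f-b\cdot Dv-cv+\dv\big(g+\beta v+(A-A_0)D\psi\big).
$$
By that theorem and \eqref{alg}, the affine map $T$ has Lipschitz constant at most $C\delta\le1/2$, and $\|T0\|_{C^1}\le C(\delta\|\psi\|_{C^2}+\kappa)$. Its fixed point $w$ satisfies $\|w\|_{C^1}\le2\|T0\|_{C^1}$. Since $\mathrm{dist}(x,\partial G)\le x_n$, the corresponding $v$ satisfies
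$$
\Lo v=f+\dv(g),\qquad |v-\psi|\le C\big(\delta\|\psi\|_{C^2}+\kappa\big)x_n\quad\mbox{in }G.
$$
Now test $\Lo(v-u_t)\le0$ with $h=(v-u_t)^+\in H^1_0(G)$. The H\"older and Sobolev inequalities give
$$
\lambda\int_G|Dh|^2\le\int_G\big((|\beta|+|b|)\,h|Dh|+|c|h^2\big)\le C\delta\int_G|Dh|^2 .
$$
For small $\delta_1$ this forces $h=0$, that is, $u_t\ge v$.
\end{proof}

Set $\tau=\lambda/(2n\Lambda)$ and $K=Q_4\cap\{x_n>\tau\}$. Note that $S_0\subset K\Subset Q_5$.

\begin{lem}\label{bar} Let $u\ge0$ in $Q_5$.

(a) If $u$ is a supersolution of \eqref{eq}, then $\inf_Ku\le C\big(\inf_{Q_1}(u/x_n)+\kappa\big)$.

(b) If $u\in H^1(Q_5)$ is a subsolution of \eqref{eq} which vanishes on $\{x_n=0\}$, then $\sup_{Q_1}(u/x_n)\le C\big(\sup_{Q_3}u+\kappa\big)$.
\end{lem}

\begin{proof} For $y\in(-1,1)^{n-1}$ consider
$$
P(x)=Mx_n^2-|x'-y|^2,\qquad M=\frac{\sum_{i<n}(A_0)_{ii}}{(A_0)_{nn}}\in(0,n\Lambda/\lambda].
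$$
Then $\dv(A_0DP)=0$. Put $C_1=3+9M$. Since $Q_2\subset G$, each point of $\partial G$ satisfies
\begin{equation}\label{alt}
x_n=0,\quad\mbox{or}\quad x_n\ge2,\quad\mbox{or}\quad|x'-y|\ge1 .
\end{equation}

(a) Let $m=C_1^{-1}\inf_Ku$ and $\psi=m(x_n+P)$. Then $\psi\le\inf_Ku$ in $\overline G$. Also $\psi\le0$ on $\partial G\cap\{x_n\le\tau\}$, by \eqref{alt} and $\tau+M\tau^2<1$. Hence $u_t\ge\psi$ on $\partial G$ for each $t\in(0,1)$, and Lemma \ref{comp} gives
$$
u_t(x)\ge\big(m-C\delta m-C\kappa\big)x_n-m|x'-y|^2 .
$$
For a.e. $x\in Q_1$ this holds for all rational $y$, so we may let $y\to x'$. Taking $\delta_1$ so small that $C\delta\le1/2$, and letting $t\to0$, we get $u\ge(m/2-C\kappa)x_n$ a.e. in $Q_1$.

(b) Let $m=\sup_{Q_3}u$, which we may assume finite, and $\psi=m(C_1x_n-P)$. Then $\psi\ge m(x_n+|x'-y|^2)$ in $\overline G$, so $u\le\psi$ on $\partial G$ by \eqref{alt}. Lemma \ref{comp}, applied to $-u$ and $-\psi$ with $t=0$ and data $-f,-g$, gives
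$$
u(x)\le C(m+\kappa)x_n+m|x'-y|^2 .
$$
Again we let $y\to x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Constants now depend on the quantities listed in the theorem. We prove 3) together with 1) and 2): in that case we take $R=2\,\mathrm{diam}(\Omega)$, so that $B_R^+=B_{2R}^+=\Omega$, and use the global $k$. Fix $\rho\in[R,5R/3]$.

Near a point $z\in\partial\Omega$ choose orthonormal coordinates centered at $z$ in which $\Omega=\{x_n>\gamma(x')\}$ and $D\gamma(0)=0$. Set
$$
\Phi_z(x)=\big(rx',\,rx_n+\gamma(rx')\big),\qquad x\in Q_5 .
$$
For a flat boundary this is just a dilation. We choose $r>0$, depending only on the allowed quantities, so small that the following hold for all $z\in\partial\Omega\cap B_{\rho+r}$.
\begin{itemize}
\item $B_{r/2}(z)\cap\Omega\subset\Phi_z(Q_1)$, $\Phi_z(Q_5)\subset B^+_{\rho+R/3}\cap\Omega_{d_0}$, and $d\circ\Phi_z$ is comparable to $rx_n$.
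\item The inequality satisfied by $u\circ\Phi_z$ in $Q_5$ has ellipticity constants $\lambda/2,2\Lambda$, satisfies \eqref{small}, and has $\kappa\le Ck$.
\end{itemize}
The second property follows from the remark on scaling. Indeed, the flattening map has a Dini continuous differential, equal to the identity at $z$, so it preserves Dini mean oscillation by Section 3.1. By the first property, a controlled number of the sets $\Phi_z(Q_1)$ cover $B_\rho^+\cap\{d<r/4\}$. Let $E$ be the union of the corresponding sets $\Phi_z(K)$ and of $B_\rho^+\cap\{d>r/8\}$. Its distance to the boundary of $B_{2R}^+$ is controlled from below.

Let $u$ be as in 1). We apply in turn Lemma \ref{int} in each chart, inequality \eqref{W} in $O=B_{2R}^+$, and Lemma \ref{bar}(a) in each chart. The part of $B_\rho^+$ not covered by the charts lies in $E$, where $u/d$ is comparable to $u$. Thus
\begin{equation}\label{end}
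\Big\|\frac ud\Big\|_{L^\eps(B_\rho^+)}\le C\Big(\int_Eu+k\Big)\le C\big(\inf_Eu+k\big)\le C\Big(\inf_{B_\rho^+}\frac ud+k\Big).
\end{equation}
For $\rho=R$ this is \eqref{whi}.

Let $u$ be as in 2). We use the above covering for $\Lo^{(1)}$ and $\rho=R$. Lemma \ref{bar}(b) and then \eqref{LM} give
$$
\sup_{B_R^+}\frac ud\le C\Big(\sup_{B^+_{4R/3}}u+k^{(1)}\Big)\le C\big(\|u\|_{L^\eps(B^+_{5R/3})}+k^{(1)}\big).
$$
Since $u\le2R\,u/d$, inequality \eqref{end} for $\Lo^{(2)}$ and $\rho=5R/3$ yields \eqref{hi}.
\end{proof}

\subsection{Proof of Theorem \ref{opt}}

The exponent was restricted only in Lemma \ref{int}, and in the covering argument $\delta$ can be made as small as we wish by decreasing $r$. So it is enough to prove that lemma for a given $\eps\in(0,1)$, with $\delta$ and $C$ allowed to depend on $\eps$. We do this by crossing $N$ layers at once. We claim that for each $N\ge2$ there is $\delta_N>0$ such that, if $\delta\le\delta_N$, then
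\begin{equation}\label{jump}
a_N\le C(a_0+\kappa),\qquad\mbox{with $C$ universal, hence independent of $N$.}
\end{equation}
Below, $C_N$ denotes constants which may depend also on $N$.

For $z\in Z_N$ let $m_z$ be the infimum of $u$ over the box $z+2^{-N}S_0$, and let $m$ be the arithmetic mean of the $m_z$. Applying \eqref{W} to each $u(z+2^{-N}x)$, with $E=S_0$, we get
\begin{equation}\label{am}
a_N\le C(m+\kappa).
\end{equation}
Fix $\eta\in C_c^\infty((-1,1)^{n-1})$ with $0\le\eta\le1$ and $\int\eta=1$. Define a smooth function $\varphi\ge0$ on $\partial G$ by
$$
\varphi(x',0)=\sum_{z\in Z_N}m_z\,\eta\big(2^N(x'-z')\big),\qquad\varphi=0\ \mbox{ on }\partial G\cap\{x_n>0\}.
$$
Then $\int_{\partial G}\varphi=m$. For $t=\frac34\,2^{-N}$ the hyperplane $\{x_n=t\}$ passes through the middle of the boxes $z+2^{-N}S_0$, so $u_t\ge\varphi$ on $\partial G$.

Let $\psi$ solve $\dv(A_0D\psi)=0$ in $G$, with $\psi=\varphi$ on $\partial G$. We use two classical facts about this constant coefficient problem in the fixed smooth domain $G$. First, the Schauder estimates give $\|\psi\|_{C^2(\overline G)}\le C_Nm$. Second, the Poisson kernel is bounded below by a universal $c_0>0$ when the pole lies in $Q_1\cap\{x_n>1/4\}\Subset G$, by Hopf's lemma for the Green function. So $\psi\ge c_0m$ in that set. As $t<1/4$, Lemma \ref{comp} yields
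$$
u\ge(c_0-C_N\delta)m-C\kappa\quad\mbox{a.e. in }S_0 .
$$
If $C_N\delta\le c_0/2$ we obtain $m\le C(a_0+\kappa)$, and \eqref{jump} follows from \eqref{am}.

After dividing $\delta_N$ by a universal constant, we can apply \eqref{jump} to every $u(z+2^{-j}x)$, $z\in Z_j$. Averaging over $z$ gives $a_{j+N}+\kappa\le H_*(a_j+\kappa)$ for all $j\ge0$, with a universal $H_*\ge1$. Together with \eqref{geom} for $j<N$, this implies
$$
a_j\le H^NH_*^{j/N}(a_0+\kappa),\qquad j\ge0 .
$$
Choose $N$ so large that $H_*^{\eps/N}<2^{1-\eps}$. Then the series in \eqref{sum} is at most $C_\eps(a_0+\kappa)^\eps$, which proves the theorem.\hfill$\square$

\begin{thebibliography}{RSS}\small

\bibitem[Ai]{Ai} H. Aikawa, Integrability of superharmonic functions in a John domain, Proc. Amer. Math. Soc. 128 (2000), 195--201.

\bibitem[AN]{AN} D. E. Apushkinskaya, A. I. Nazarov, The normal derivative lemma and surrounding issues, Russian Math. Surveys 77 (2022), 189--249.

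\bibitem[Ar]{Ar} D. H. Armitage, On the global integrability of superharmonic functions in balls, J. London Math. Soc. (2) 4 (1971), 365--373.

\bibitem[DS]{DS} D. De Silva, O. Savin, A short proof of boundary Harnack inequality, arXiv:1909.00062.

\bibitem[DEK]{DEK} H. Dong, L. Escauriaza, S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: Part II, Math. Ann. 370 (2018), 447--489; arXiv:1704.01520.

\bibitem[FG]{FG} R. Finn, D. Gilbarg, Asymptotic behavior and uniqueness of plane subsonic flows, Comm. Pure Appl. Math. 10 (1957), 23--63.

\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem[H]{H} T. Hara, Boundary Harnack principle for abstract supersolutions on uniform domains, arXiv:2611.01586.

\bibitem[HK]{HK} S. Hwang, S. Kim, Green's function for second order elliptic equations in non-divergence form, Potential Anal. 52 (2020), 27--39.

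\bibitem[L]{L} P. Lindqvist, Global integrability and degenerate quasilinear elliptic equations, J. Anal. Math. 61 (1993), 283--292.

\bibitem[RSS]{RSS} F. Rend\'on, B. Sirakov, M. Soares, Boundary weak Harnack estimates and regularity for elliptic PDE in divergence form, arXiv:2207.13679.

\bibitem[S1]{S1} B. Sirakov, Boundary Harnack estimates and quantitative strong maximum principles for uniformly elliptic PDE, Int. Math. Res. Not. 2018, no. 24, 7457--7482; arXiv:1608.01359.

\bibitem[S2]{S2} B. Sirakov, Global integrability and weak Harnack estimates for elliptic PDEs in divergence form, Anal. PDE 15 (2022), 197--216; arXiv:1901.07464.

\bibitem[SS]{SS} B. Sirakov, P. Souplet, Differential Harnack inequalities and maximum principles of Morel--Oswald type for elliptic PDE in divergence form, arXiv:2609.12967.

\bibitem[T]{T} N. S. Trudinger, Linear elliptic operators with measurable coefficients, Ann. Scuola Norm. Sup. Pisa (3) 27 (1973), 265--308.

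\end{thebibliography}

\end{document}
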